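\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\dst}{\mathsf{d}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\lc}{\mathrm{lc}}
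\newcommand{\dcut}{d_{\mathrm{cut}}}

\title{Codes That Err Only in Outage on Relay Networks: Optimal Length and an Explicit Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a MIMO channel, a space-time code of fixed length with non-vanishing determinant (NVD) errs only in outage. We ask whether this extends to relay networks, with outage defined by the cut-set bound. At fixed length it does not. On a network with two relays and at a suitable rate, every code of length $T$, linear or not, fails on a channel whose cut-set value exceeds the rate by $\log\SNR/(12T)-10$ bits. A gap of this order is achievable on every network, so the length required for a bounded gap is $\Theta(\log\SNR)$. We then construct explicit deterministic codes for every network, with any number of antennas, cycles, and any periodic half-duplex schedule. They have length $O(\log^3\SNR)$ and correct every noise pattern of typical energy on every channel that is $O(\log\log\SNR)$ bits away from outage. Only the destination knows the channel, and it decodes in time polynomial in the network size and $\log\SNR$. The main tool is an NVD inequality for transmitters that do not share their data.
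\end{abstract}

\section*{Notations}
Vectors and matrices are set in boldface, and $\dagger$ is the conjugate transpose. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_\infty$ is the largest modulus of an entry. Logarithms are to base $2$, and $\ii^2=-1$. We write $[\,\cdot\,]$ for entrywise rounding to $\ZZ[\ii]$. A sequence $u[0],u[1],\ldots$ is identified with the series $u(D)=\sum_t u[t]D^t$. The leading coefficient of a polynomial is $\lc(u)$. The letter $c$ stands for a positive absolute constant that may change from one occurrence to the next.

\section{Introduction}

An NVD space-time code has a strong guarantee. Whatever the channel, its minimum received distance is large unless the channel is close to outage \cite{Elia,TV}. Such codes are called approximately universal. They achieve the optimal diversity-multiplexing tradeoff (DMT) \cite{ZT} under any fading law, and their length does not depend on the SNR.

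Yang and Belfiore \cite{YB} carried this guarantee to cooperative channels. Amplify-and-forward relays turn the network into a linear channel, on which a short NVD code errs only in outage. That outage event, however, belongs to the protocol and not to the network. With $N$ single-antenna half-duplex relays it gives the tradeoff $(1-r)^++N(1-2r)^+$ of \cite{AES}, whereas the network supports $(N+1)(1-r)$.

The limit of the network is the cut-set bound. Quantize-map-and-forward (QMF) \cite{ADT} and noisy network coding \cite{NNC} reach it within a constant gap, and QMF gives the optimal DMT of several half-duplex channels \cite{PAT,KV}. These results use random relay maps and long blocks. Later work added structure: random nested lattices \cite{OD}, linear network codes on quantized signals \cite{MK}, and concatenation, which makes the complexity polynomial in the block length but keeps a random QMF inner code \cite{Dik}. The explicit short codes that we know of are tied to particular protocols, such as amplify-and-forward \cite{YB,SBK} or dynamic decode-and-forward \cite{EK}. There is also a known obstacle. Relays that hear different signals behave like independent users, and by the pigeonhole bound \cite{Lah,Ern}, full-rate lattices of independent users cannot have the NVD property jointly.

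This leaves a basic question. Is there a short code that errs only when the network itself is in outage? We prove three results.
\begin{enumerate}
\item \emph{The optimal length.} No code of fixed length has this property on all networks, even with arbitrary nonlinear relays (Theorem~\ref{thm:conv}). Up to an additive constant, the best worst-case gap at length $T$ is of order $\log\SNR/T$ (Theorems~\ref{thm:conv} and~\ref{thm:rand}).
\item \emph{An NVD inequality for independent transmitters.} We give filters such that the filtered sequences of any set of antennas have a Gram determinant bounded below in terms of their last nonzero symbols alone (Theorem~\ref{thm:nvd}). The bound does not depend on the length of the sequences or on the size of the symbols.
\item \emph{Explicit codes for every network.} From these filters we build deterministic codes of polylogarithmic length that err only near cut-set outage, together with a polynomial-time decoder (Theorem~\ref{thm:main}). They achieve the cut-set DMT under general fading. At fixed length $T$ they achieve it up to a loss $O(T^{-1/3})$ in multiplexing gain (Corollary~\ref{cor:dmt}).
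\end{enumerate}
The explicit codes do not reach the optimal length, and their gap has an extra $\log\log\SNR$ term. The codes that do reach the optimal length are not explicit.

Several ingredients come from earlier work. Theorem~\ref{thm:conv} extends the idea of the pigeonhole bound from lattices to arbitrary codes. Theorem~\ref{thm:rand} is the QMF argument of \cite{ADT} with expurgation and a union bound over channels. The determinant in Theorem~\ref{thm:nvd} is a folded Wronskian, as in the subspace designs of Guruswami and Kopparty \cite{GK}, and bounding it through its leading coefficient is a classical device in Hermite--Pad\'e approximation \cite{Mahler}. The symbols come from number-field rotations \cite{GBB}, the relay map is the star map of a cut-and-project set \cite{Meyer}, and the decoding order is greedy as in V-BLAST \cite{VB}.

Section~\ref{sec:model} sets up the problem and Section~\ref{sec:length} determines the optimal length. Section~\ref{sec:crit} gives the determinant criterion, Section~\ref{sec:constr} the construction, and Section~\ref{sec:ex} some examples. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

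\section{System Model and Problem Formulation}\label{sec:model}

\subsection{Channel Model}
A network consists of a source $\src$, a destination $\dst$ and any number of relays. The source has only transmit antennas, the destination has only receive antennas, and each relay has at least one of each kind. Let $k$ be the total number of transmit and receive antennas. During a block of $T$ channel uses,
\begin{equation}
\vy[t]=\mH\vx[t]+\vz[t],\qquad t=0,\ldots,T-1,
\end{equation}
where $\vx[t]$ collects all inputs and $\vy[t]$ all outputs. We normalize so that
\[
|x_i[t]|\le1,\qquad |h_{ji}|\le q,
\]
with $q\ge k$. Thus $q^2$ bounds the SNR of every link. The matrix $\mH$ is otherwise arbitrary, and only the destination knows it. The input of a relay at time $t$ is a function of its own outputs before time $t$.

A cut is a set $\Omega$ of nodes that contains $\src$ but not $\dst$. Let $\mH_\Omega$ be the submatrix from the transmit antennas in $\Omega$ to the receive antennas outside $\Omega$. Put
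\begin{equation}
C(\mH)=\min_\Omega\ \log\det(\Id+\mH_\Omega\mH_\Omega^\dagger).
\end{equation}
Every input covariance is at most $k\Id$, so the cut-set bound limits the capacity to $C(\mH)+k\log k$. We also have
\begin{equation}\label{eq:Cmax}
C(\mH)\le k\log(1+k^2q^2)\le5k\log q .
\end{equation}

\subsection{Half-Duplex Networks}\label{sec:hd}
A periodic schedule specifies which nodes listen and which transmit in each of the $J$ slots of a frame. Regard a frame as one channel use, and each pair (antenna, slot) as one antenna. The result is a network of the above form with at most $kJ$ antennas and a block diagonal channel matrix. The value of a cut is the sum of its values in the $J$ slots. All our achievability results therefore cover half-duplex networks with a fixed schedule.

\subsection{Universal Codes}
A code of length $T$ and rate $R$ consists of an encoder for $\lceil2^{RT}\rceil$ messages, the relay functions and a decoder.

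\begin{definition}
Let $\beta\ge1$. A code is \emph{$(G,\beta)$-universal} if it decodes every message correctly whenever
\[
C(\mH)\ge R+G\qquad\text{and}\qquad\sum_t\|\vz[t]\|^2\le\beta^2kT .
\]
We call $G$ the gap.
\end{definition}

Suppose that the noise is i.i.d.\ $\mathcal{CN}(0,1)$ and $\beta\ge2$. By the Chernoff bound, a $(G,\beta)$-universal code then has error probability
\begin{equation}\label{eq:pe}
P_e(\mH)\le e^{-\beta^2kT/4}\qquad\text{whenever } C(\mH)\ge R+G .
\end{equation}
Without relays, NVD codes are universal with $T$ and $G$ both independent of $q$. This is the property on which \cite{YB} rests.

\section{The Optimal Block Length}\label{sec:length}

\subsection{A Lower Bound for All Codes}
Let $\mathcal N$ be the following two-hop network, with $k=8$. The source and the destination have two antennas each. There are two relays, each with one receive and one transmit antenna. Relay $i$ hears only antenna $i$ of the source, and the destination hears only the relays.

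\begin{theorem}\label{thm:conv}
Suppose that
\[
0\le G\le\frac{\log q}{6T}-10 .
\]
There is a rate $R>0$ at which no code of length $T$ for $\mathcal N$ is $(G,1)$-universal. Moreover, under Gaussian noise, every code of this length and rate has average error probability at least $q^{-4T}$ on some channel with $C(\mH)\ge R+G$.

Both statements hold even if the source and the relays know the first-hop gains, and each relay sees all its $T$ outputs before it transmits.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\begin{remark}
A strictly causal relay wastes one slot per block, which already costs $O(\log q/T)$ bits. The last sentence of the theorem shows that the loss remains when this delay is removed. Its cause is that some difference of codewords of one relay is nearly proportional to a difference of codewords of the other.
\end{remark}

\subsection{A Matching Upper Bound}
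\begin{theorem}\label{thm:rand}
For every network and all $T\ge1$, $R>0$ and $\beta\ge1$, there is a $(G,\beta)$-universal code with
\[
G\le c\left(k\log(k\beta)+\frac{k^2\log q}{T}\right).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:rand}.
\end{IEEEproof}

\begin{corollary}
Fix $\beta$ and $k\ge8$, and let $T$ depend on $q$. All networks with at most $k$ antennas have universal codes at all rates, with a gap that stays bounded as $q\to\infty$, if and only if $\log q/T$ is bounded. They have such codes with gap $o(\log q)$ if and only if $T\to\infty$.
\end{corollary}

\section{Code Design Criterion}\label{sec:crit}

Consider two runs of a network that the destination cannot tell apart. Let $\Omega$ be the set of nodes that behave differently in the two runs. Stack the differences of the signals received and sent by these nodes as the rows of a matrix $\mS$. The received rows are linear combinations of the transmitted rows, up to noise. The transmitted rows must also be invisible across the cut. These two facts force $\det(\mS\mS^\dagger)$ to be at most about $2^{-C(\mH)}$, as Appendix~\ref{app:prog} shows. We therefore need a lower bound on this determinant, although its rows are chosen by different nodes.

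\subsection{A Family of Filters}
Fix an integer $\Delta\ge2$. Number the antennas $l=1,\ldots,k$ and set
\begin{equation}\label{eq:filter}
\gamma=\frac{3+4\ii}{5},\qquad \rho_l=\frac{l}{3k\Delta},\qquad
P_l(D)=\exp\sum_{m\ge1}\frac{(\rho_lD)^m}{m(1-\gamma^m)} .
\end{equation}

\begin{lemma}\label{lem:filter}
The coefficients of $D^t$ in $P_l$ and in $1/P_l$ have modulus at most $\Delta^{-t}$. In particular, both filters have $\ell^1$ norm at most $2$. Furthermore,
\begin{equation}\label{eq:fe}
P_l(\gamma D)=(1-\rho_lD)P_l(D).
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $\gamma=(2+\ii)/(2-\ii)$, a ratio of non-associate Gaussian primes. So $(2+\ii)^m-(2-\ii)^m$ is a nonzero integer multiple of $2\ii$, and $|1-\gamma^m|\ge2\cdot5^{-m/2}$. Since $\sqrt5\rho_l\le1/\Delta$, the $m$th coefficient in the exponent of \eqref{eq:filter} has modulus at most $\Delta^{-m}/m$. Hence $P_l^{\pm1}$ is majorized coefficientwise by $(1-D/\Delta)^{-1}$. Replacing $D$ by $\gamma D$ adds $-\sum_m(\rho_lD)^m/m$ to the exponent, which gives \eqref{eq:fe}.
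\end{IEEEproof}

By \eqref{eq:fe}, the taps lie in $\QQ(\ii)$ and satisfy $P_l[0]=1$ and $P_l[t]=\rho_lP_l[t-1]/(1-\gamma^t)$.

\subsection{A General Result}
\begin{theorem}\label{thm:nvd}
Let $\mathcal L$ be a nonempty set of antennas, and let $u_l\in\CC[D]$, $l\in\mathcal L$, be nonzero polynomials of any degrees. Let $\mS$ be the matrix whose rows are the infinite sequences $P_lu_l$. Then
\[
\det(\mS\mS^\dagger)\ge(61\Delta)^{-k^2}\prod_{l\in\mathcal L}|\lc(u_l)|^2 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:nvd}.
\end{IEEEproof}

Taking $u_l\in\ZZ[\ii][D]$ gives a non-vanishing determinant for $k$ independent users. This is consistent with the pigeonhole bound, because the filtered sequences never end. Their tails fall below the noise level after about $\log q/\log\Delta$ samples. In this way the construction pays the price that Theorem~\ref{thm:conv} requires.

Theorem~\ref{thm:nvd} reduces code design to a condition on one symbol of one node. Each node only needs a large product distance across its own antennas, receive and transmit antennas taken together.

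\section{A Unified Construction}\label{sec:construction}\label{sec:constr}

\subsection{Notations and Assumptions}
Let $T\ge20k^3$, and let $b$ be the number of source antennas. By \eqref{eq:Cmax} we may assume $R\le5k\log q$. Define
\begin{gather*}
L=\left\lfloor\Big(\frac{T}{20k^3}\Big)^{1/3}\right\rfloor,\qquad
\Delta=\left\lceil(9kq)^{1/L}\right\rceil,\qquad
B=T-(L+1)(4k^3L+1),\\
M=\left\lceil2^{RT/(2bB)}\right\rceil,\qquad
\eta=\beta\sqrt{kT},\qquad \nu=8k\eta\Delta .
\end{gather*}
Here $B$ is the number of data symbols, $L$ is the length of the filter tails, and $\eta$ bounds each noise sample. We have $T-B\le10k^3L^2\le T/(2L)$, and hence $T/B\le1+1/L$. The number of bits per source symbol therefore satisfies
\begin{equation}\label{eq:R0}
R_0:=2b\log M\le R+R/L+2k .
\end{equation}

Let $v\ne\dst$ be a node with $n_v$ antennas in total. It uses the ring $\mathcal O_v=\ZZ[\ii][\theta]$, where $\theta^{n_v}=1+\ii$. The polynomial $X^{n_v}-(1+\ii)$ is Eisenstein, so there are $n_v$ embeddings over $\QQ(\ii)$. We assign one embedding $\sigma_l$ to each antenna $l$ of the node. The norm of an element lies in $\ZZ[\ii]$, so
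\begin{equation}\label{eq:norm}
\prod_{l\in v}|\sigma_l(\xi)|\ge1\qquad\text{for all nonzero }\xi\in\mathcal O_v .
\end{equation}
Note that $|\sigma_l(\theta)^m|\le\sqrt2$ for $0\le m<n_v$.

\subsection{Codes Construction}
Each node $v\ne\dst$ produces symbols $\xi_v[0],\ldots,\xi_v[B-1]\in\mathcal O_v$. For each of its antennas we put $u_l[t]=\sigma_l(\xi_v[t])$ when $t<B$. The block has a main phase, $t=0,\ldots,B+L$, followed by a closing phase.

\subsubsection{Source symbols}
Each symbol is $\sum_{m<b}\alpha_m\theta^m$, where the real and imaginary parts of the $\alpha_m$ lie in $\{0,\ldots,M-1\}$. The message selects these digits, which is possible since $M^{2bB}\ge2^{RT}$.

\subsubsection{Relay symbols}
The relay filters each received sequence causally, $\tilde y_j=y_j/P_j$. At time $t<B$ it solves the Vandermonde system
\[
\sum_{m<n_v}\alpha_m\,\sigma_l(\theta)^m=
\begin{cases}\tilde y_l[t],& l\text{ a receive antenna},\\ 0,& l\text{ a transmit antenna},\end{cases}
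\]
and takes $\xi_v[t]=\sum_m[\alpha_m]\theta^m$. Rounding moves each coordinate by at most $n_v\le k$. For $B\le t\le B+L$ it stores the \emph{tail samples} $u_j[t]=[\tilde y_j[t]]$ of its receive antennas. Thus
\begin{equation}\label{eq:quant}
|u_j[t]-\tilde y_j[t]|\le k\qquad(0\le t\le B+L).
\end{equation}

\subsubsection{Main phase}
Put $Q_l=2kM$ for a source antenna, $Q_l=k$ for a transmit antenna of a relay, and $Q_l=4kq$ for a receive antenna of a relay. Transmit antenna $i$ sends the coefficients of
\begin{equation}\label{eq:tx}
x_i(D)=\frac{D\,P_i(D)\,u_i(D)}{2Q_i}
\end{equation}
up to time $B+L$. Since $|u_i[t]|\le Q_i$, the power constraint holds by Lemma~\ref{lem:filter}. The factor $D$ makes the relays strictly causal.

\subsubsection{Closing phase}
The relays now flood their tail samples. An integer in $[-4kq,4kq]$ can be written with $L$ digits in base $\Delta$. An integer outside this range is replaced by zero. There are at most $2kL(L+1)$ digits in all.

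Each digit is given $k$ rounds. In each round, every relay transmit antenna has two slots of its own, during which all other antennas are silent. It sends $(1,m/\Delta)$ if its node knows that the digit is $m$, and $(0,0)$ otherwise. A receive antenna that observes $(y',y'')$ with $|y'|\ge5\eta\Delta$ declares the digit to be the integer nearest to $\Delta\,\mathrm{Re}(y''/y')$. This phase fits in $4k^3L(L+1)$ slots, so the total length is $T$.

\subsection{Decoding}
Call a link \emph{strong} if $|h_{ji}|\ge6\eta\Delta$. Let $\Ucal$ be the set of nodes other than $\dst$ that have no directed path of strong links to $\dst$. The decoder treats their signals as noise.

For each receive antenna $j$ outside $\Ucal$ and each $t\le B+L$, define the residual
\begin{equation}\label{eq:res}
e_j[t]=\hat y_j[t]-\sum_{i\text{ outside }\Ucal}h_{ji}\,x_i[t].
\end{equation}
Here $\hat y_j=P_ju_j$ at a relay, $\hat y_j=y_j$ at the destination, and $x_i$ is given by \eqref{eq:tx}.

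The decoder works backwards in time. It keeps a counter $\tau_v$ for each node $v\notin\Ucal\cup\{\dst\}$, initially equal to $B$. The symbols $\xi_v[t]$ with $t\ge\tau_v$ have been decoded. The remaining values $u_l[t]$, $l\in v$, $t<\tau_v$, form a vector $\vu$ of unknowns, which are treated as free complex numbers. The residuals are affine functions of $\vu$. Set
\[
\Phi(\vu)=\sum_{j,t}\frac{|e_j[t]|^2}{\nu^2}+\sum_{\text{unknowns}}\frac{|u_l[t]|^2}{Q_l^2},
\]
and let $\Phi_0$ be its homogeneous quadratic part, which is positive definite. While $\tau_\src>0$, the decoder repeats the following steps.
\begin{enumerate}
\item Compute the minimizer $\hat\vu$ of $\Phi$.
\item For each antenna $l$ of each node $v$ with $\tau_v>0$, compute
\[
A_l=\max\{\,|\delta_l[\tau_v-1]|:\ \Phi_0(\boldsymbol\delta)\le2kT\,\}.
\]
Thus $A_l^2$ is $2kT$ times a diagonal entry of the inverse of the matrix of $\Phi_0$.
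\item Find a node $v$ with $\tau_v>0$ and $\prod_{l\in v}A_l\le4^{-n_v^2}$. If there is none, declare failure.
\item Apply Babai's algorithm to the lattice $\{(\sigma_l(\xi)/A_l)_{l\in v}:\xi\in\mathcal O_v\}$ and the target $(\hat u_l[\tau_v-1]/A_l)_{l\in v}$. Take the output as $\xi_v[\tau_v-1]$ and decrease $\tau_v$ by one.
\end{enumerate}
In real dimension $m$, Babai's algorithm with LLL reduction runs in polynomial time and returns a lattice point at most $2^{m/2}$ times as far from the target as the closest one \cite{LLL,Babai}. The decoder never enumerates cuts. It also need not recover all relay symbols.

\subsection{Codes Properties}
In the next three lemmas we assume that $\eta\le q$, that the noise energy is at most $\eta^2$, and that all earlier decisions are correct.

\begin{lemma}\label{lem:true}
The destination learns the tail samples of all relays outside $\Ucal$. The true vector $\vu$ satisfies $\Phi_0(\vu-\hat\vu)\le2kT$.
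\end{lemma}
\begin{IEEEproof}
We have $|y_j[t]|\le kq+\eta\le\frac32kq$. Lemma~\ref{lem:filter} and \eqref{eq:quant} give $|u_j[t]|\le3kq+k\le Q_j$, so no tail sample is out of range.

In the closing phase, a silent antenna produces $|y'|\le\eta$ and is ignored. If $(1,m/\Delta)$ is sent and the threshold is passed, then
\[
\Big|\frac{y''}{y'}-\frac m\Delta\Big|\le\frac{2\eta}{|y'|}<\frac1{2\Delta}.
\]
So no node ever declares a wrong digit. A strong link always passes the threshold, and a shortest path has fewer than $k$ links. This proves the first claim.

Every link from $\Ucal$ to its complement has gain less than $6\eta\Delta$. With \eqref{eq:quant}, the true residuals therefore satisfy $|e_j[t]|\le2k+\eta+6k\eta\Delta\le\nu$. Hence $\Phi(\vu)$ is a sum of at most $2kT$ terms, each at most $1$. Finally, $\Phi(\vu)=\Phi(\hat\vu)+\Phi_0(\vu-\hat\vu)$.
\end{IEEEproof}

\begin{lemma}\label{lem:step}
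Step 4 returns the true symbol.
\end{lemma}
\begin{IEEEproof}
Write $n=n_v$. By Lemma~\ref{lem:true}, the target is within $\sqrt n$ of the true lattice point. The output is therefore within $(2^n+1)\sqrt n$ of that point. By \eqref{eq:norm} and the AM--GM inequality, distinct lattice points are at distance at least
\[
\sqrt n\,\Big(\prod_{l\in v}A_l\Big)^{-1/n}\ge4^n\sqrt n>(2^n+1)\sqrt n .
\]
\end{IEEEproof}

The next lemma is where Theorem~\ref{thm:nvd} enters. Put
\[
G_0=k^2\log(976\Delta)+k\log(64k^5T\nu^4).
\]

\begin{lemma}\label{lem:prog}
If $C(\mH)\ge R_0+G_0$, then $\src\notin\Ucal$ and Step 3 always finds a node.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:prog}.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
For every network and all $T\ge20k^3$, $R>0$ and $\beta\ge1$, the code above is $(G,\beta)$-universal with
\[
G\le c\left(k^2+k\log(\beta T)+\frac{k^3\log q}{T^{1/3}}\right).
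\]
Encoding, relaying and decoding take a number of real arithmetic operations polynomial in $k$, $T$ and $\log(\beta q)$.

In particular, $T=20k^3\lceil\log q\rceil^3$ and $\beta=2$ give $G=O(k^2+k\log\log q)$. Under Gaussian noise the error probability is then at most $e^{-kT}$ on every channel with $C(\mH)\ge R+G$.
\end{theorem}
\begin{IEEEproof}
Take $G=G_0+R/L+2k$. The stated bound follows from $R\le5k\log q$, $\log\Delta\le1+\log(9kq)/L$ and $1/L\le ckT^{-1/3}$.

If $\eta>q$, then $G_0>k\log(1+k^2q^2)$ and the claim is vacuous by \eqref{eq:Cmax}. Otherwise, \eqref{eq:R0} shows that $C(\mH)\ge R+G$ implies $C(\mH)\ge R_0+G_0$. By Lemmas~\ref{lem:true}--\ref{lem:prog} and induction, every iteration decodes one symbol correctly. The counter $\tau_\src$ reaches zero after at most $kB$ iterations.

Each iteration inverts a matrix of size at most $kT$ and reduces a lattice of real dimension at most $2k$. The eigenvalues of $\Phi_0$ lie between $(kqMT)^{-c}$ and $(kqMT)^{c}$, and $\log M=O(k\log q)$. So the numbers $|\log A_l|$ are polynomially bounded, and so is the cost of the reduction. The last claim follows from \eqref{eq:pe}.
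\end{IEEEproof}

\subsection{Diversity-Multiplexing Tradeoff}
Let $\mH=\sqrt{\SNR}\,\mH_0$, where $\mH_0$ is random with finite moments of all orders. Its entries may be dependent. This covers Rayleigh, Rician and Nakagami fading, with or without log-normal shadowing. Define
\[
\dcut(r)=\liminf_{\SNR\to\infty}\frac{-\log\Pr\{C(\mH)<r\log\SNR\}}{\log\SNR}.
\]
By the cut-set bound and Fano's inequality, no scheme with multiplexing gain $r$ has diversity greater than $\dcut(r-\epsilon)$, for any $\epsilon>0$.

\begin{corollary}\label{cor:dmt}
With length $T=O(k^3\log^3\SNR)$, the explicit codes achieve diversity $\dcut(r)$ at every continuity point $r$ of $\dcut$. With any fixed length $T\ge20k^3$, they achieve diversity at least $\dcut(r+ck^3T^{-1/3})$.
\end{corollary}
\begin{IEEEproof}
Take $q=\SNR$ and $\beta=\log\SNR$. Markov's inequality and \eqref{eq:pe} show that the events $\|\mH\|_\infty>q$ and $\sum_t\|\vz[t]\|^2>\beta^2kT$ have probability smaller than any power of $1/\SNR$. Outside these events, an error requires $C(\mH)<R+G$. Now apply Theorem~\ref{thm:main}.
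\end{IEEEproof}

\section{Some Examples}\label{sec:ex}

\subsection{The Single-Antenna Relay}
Here $n_v=2$ and $\theta=\sqrt{1+\ii}$. From the filtered sample $\tilde y$, the relay computes
\[
\alpha_0=[\tilde y/2],\qquad \alpha_1=[\tilde y/(2\theta)].
\]
The number $\alpha_0+\alpha_1\theta$ approximates $\tilde y$. Its conjugate $\alpha_0-\alpha_1\theta$ is bounded, and the relay scales, delays, filters and sends it. Inequality \eqref{eq:norm} reads $|\alpha_0^2-(1+\ii)\alpha_1^2|\ge1$ for $(\alpha_0,\alpha_1)\ne(0,0)$. Applied to differences, it says that two symbols which are close at the relay input are far apart at its output.

\subsection{$N$ Half-Duplex Relays, Single Antenna}
Take the channel of \cite{AES,YB}, with independent Rayleigh gains $f$ (source to destination), $h_i$ (source to relay $i$) and $g_i$ (relay $i$ to destination). Links between relays may be present. Use a frame with slots $0,\ldots,N$. The source transmits in every slot. Relay $i$ transmits in slot $i$ and listens in the others.

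\begin{proposition}
With this schedule, the explicit codes of polylogarithmic length achieve the optimal tradeoff $(N+1)(1-r)$, $0<r<1$, where $r$ is measured per slot.
\end{proposition}
\begin{IEEEproof}
Fix a cut, and let $j_1,\ldots,j_m$ be the relays on the destination side. For each other relay $i$, the link $g_i$ crosses the cut in slot $i$. The links $h_{j_1},\ldots,h_{j_m},f$ cross it in slots $0,j_1,\ldots,j_m$, respectively. So the value of the cut is at least the capacity of $N+1$ independent parallel Rayleigh channels. That capacity falls below $(N+1)r\log\SNR$ with exponent $(N+1)(1-r)$. There are finitely many cuts, so Corollary~\ref{cor:dmt} gives achievability. The converse is the $(N+1)\times1$ MISO bound \cite{ZT}.
\end{IEEEproof}

This tradeoff was first obtained with random QMF codes in \cite{PAT}, for relays that do not hear one another. The new point is the code.

\subsection{The MIMO Half-Duplex Relay}
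The frame of the MIMO non-orthogonal amplify-and-forward scheme in \cite{YB} is a schedule with $J=2$. Corollary~\ref{cor:dmt} gives explicit codes that achieve its cut-set tradeoff for all antenna numbers. No relay operation on that frame has a better tradeoff. In particular, no choice of amplification matrix does.

\section{Conclusion and Future Work}\label{sec:concl}
A code that errs only within a bounded gap of cut-set outage needs length of order $\log\SNR$ on general networks, and this length is enough. The guarantee that NVD codes give at fixed length is therefore unavailable in general. It can be recovered explicitly at polylogarithmic length, up to a $\log\log\SNR$ term, by combining a product-distance condition at each node with a determinant inequality across nodes. The constants are large, and we make no claim about performance at moderate SNR.

Three questions remain open.
\begin{enumerate}
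\item Can explicit codes match Theorem~\ref{thm:rand}, with length $O(\log\SNR)$ and a bounded gap?
\item Theorem~\ref{thm:conv} uses two relays with independent observations. Does the half-duplex channel with one single-antenna relay have universal codes of fixed length?
\item Our schedules are fixed in advance. What length is needed when the schedule may depend on the channel?
\end{enumerate}

\appendices

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

\subsection{Setting}
Let $a=\lfloor q^{1/3}\rfloor$ and $\Gamma=2^G$. The hypothesis gives
\begin{equation}\label{eq:hyp}
a^{1/(2T)}\ge512\,\Gamma,\qquad \log q\ge60T .
\end{equation}
Fix both first-hop gains equal to $a$, and let $\mF$ be the $2\times2$ matrix of the second hop. Call $\mF$ \emph{good} if its entries have modulus at most $q$, both its columns have norm at least $a$, and $|\det\mF|\ge2a^2$. Checking the four cuts shows that $C(\mH)=2\log(1+a^2)$ for every good $\mF$.

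Take $R=2\log(1+a^2)-G$, and consider any code with $K=\lceil2^{RT}\rceil$ messages. For each message, round the noiseless received vectors of the two relays to $\ZZ[\ii]^T$. This gives a pair $(i,j)$ of grid points. Each of $i$ and $j$ takes at most $n_0=(3a)^{2T}$ values. With $\kappa=(81\Gamma)^{-T}$ we have $K\ge\kappa n_0^2$.

For each relay and each grid point, choose any representative in the unit cube of vectors that round to this point. Let $\vu_i$ and $\vv_j$ be the row vectors that the two relays send on receiving these representatives. Two distinct messages, with pairs $(i,j)$ and $(i',j')$, \emph{collide on $\mF$} if
\[
\left\|\mF\begin{bmatrix}\vu_i-\vu_{i'}\\ \vv_j-\vv_{j'}\end{bmatrix}\right\|_\infty\le2 .
\]

Put $\epsilon=24\sqrt\Gamma/a\le1$ and $\epsilon'=a^{-1-1/(2T)}$. Let $\mathcal F$ be the set of good matrices among $\mathrm{diag}(a,2a)$, $\mathrm{diag}(2a,a)$ and
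\begin{equation}\label{eq:F}
\begin{bmatrix}1/\epsilon'&-\lambda'/\epsilon'\\0&1/\epsilon\end{bmatrix},
\qquad \lambda'\in\epsilon'\ZZ[\ii],\quad|\lambda'|\le a+\epsilon' .
\end{equation}
Then $|\mathcal F|\le2+(2a^{5/2}+3)^2\le q^2$. We claim that, for every choice of representatives, two messages collide on some $\mF\in\mathcal F$.

\subsection{Existence of a Collision}
Suppose not. The two diagonal matrices are good, and they give three facts.
\begin{itemize}
\item Distinct messages have distinct pairs $(i,j)$.
\item Two messages with the same $j$ have $\|\vu_i-\vu_{i'}\|_\infty>2/a$.
\item Two messages with the same $i$ have $\|\vv_j-\vv_{j'}\|_\infty>2/a$.
\end{itemize}

\emph{Step 1: a short difference at relay 2.} Cut the unit polydisc of $\CC^T$ into at most $(4/\epsilon)^{2T}\le\kappa n_0/4$ cells of $\|\cdot\|_\infty$-diameter at most $\epsilon$. Sort the indices $j$ by the cell containing $\vv_j$. Within each cell, split them into groups of size $\lceil4/\kappa\rceil\le5/\kappa$, with at most one smaller group. There are at most $\kappa n_0/2$ groups in all.

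Classify the messages by $i$ and by the group of $j$. There are at most $\kappa n_0^2/2$ classes. So at least $K-\kappa n_0^2/2\ge\kappa n_0^2/2$ pairs of messages share a class. At most $5n_0/(2\kappa)$ pairs $\{j,j'\}$ lie in a common group. Hence there are $j\ne j'$ in one group and a set $I$ with
\[
|I|\ge\frac{\kappa^2n_0}{5}=\frac{a^{2T}}{5\,(729\Gamma^2)^T},
\]
such that $(i,j)$ and $(i,j')$ are both messages for every $i\in I$. The vector $\mathbf d=\vv_j-\vv_{j'}$ satisfies $2/a<\|\mathbf d\|_\infty\le\epsilon$.

\emph{Step 2: a nearly parallel difference at relay 1.} Choose $t_0$ with $|d[t_0]|=\|\mathbf d\|_\infty$. For $i\in I$, the vector $\vu_i-(u_i[t_0]/d[t_0])\,\mathbf d$ vanishes at $t_0$ and has entries of modulus at most $2$. The set of such vectors can be cut into at most
\[
(7/\epsilon')^{2(T-1)}\le49^Ta^{2T-1}
\]
cells of diameter at most $\epsilon'$. By \eqref{eq:hyp}, $a\ge(2^{18}\Gamma^2)^T>5(49\cdot729\,\Gamma^2)^T$, so there are fewer cells than elements of $I$. Thus some $i\ne i'$ in $I$ satisfy
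\[
\vu_i-\vu_{i'}=\lambda\mathbf d+\mathbf e,\qquad \|\mathbf e\|_\infty\le\epsilon',\qquad
|\lambda|\le2/\|\mathbf d\|_\infty\le a .
\]
Since $2/a<\|\vu_i-\vu_{i'}\|_\infty\le|\lambda|\epsilon+1/a$, we also have $|\lambda|>1/(24\sqrt\Gamma)$.

\emph{Step 3: the channel.} Choose $\lambda'\in\epsilon'\ZZ[\ii]$ with $|\lambda-\lambda'|\le\epsilon'$, and let $\mF$ be the matrix \eqref{eq:F}. It maps the two differences to $(\mathbf e+(\lambda-\lambda')\mathbf d)/\epsilon'$ and $\mathbf d/\epsilon$. So the messages $(i,j)$ and $(i',j')$ collide on $\mF$.

The entries of $\mF$ have modulus at most $a^{5/2}+1\le q$. Its first column has norm $1/\epsilon'\ge a$. By \eqref{eq:hyp},
\[
\frac{|\lambda'|}{\epsilon'}\ge\frac{a\cdot a^{1/(2T)}}{24\sqrt\Gamma}-1\ge a,
\qquad
|\det\mF|=\frac{a^2\cdot a^{1/(2T)}}{24\sqrt\Gamma}\ge2a^2 .
\]
So $\mF$ is good and belongs to $\mathcal F$. This contradiction proves the claim.

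\subsection{Conclusion}
First take the grid points themselves as representatives. Noise samples of modulus at most $1$ can move the relay observations to these points. They can also move the destination observations for the two colliding messages to their common midpoint. The noise energy used is at most $4T\le kT$. So the code is not $(G,1)$-universal.

For Gaussian noise, draw the representatives independently and uniformly in their cubes. Let $p(m,\mF)$ be the error probability for message $m$, given that the relays observe the representatives of its grid points. Colliding messages give the destination means at distance at most $\sqrt{8T}$. Their two error probabilities thus add up to at least $2Q(2\sqrt T)\ge e^{-4T}$, where $Q$ is the Gaussian tail function. Hence, for every draw,
\[
\sum_{\mF\in\mathcal F}\sum_m p(m,\mF)\ge e^{-4T}.
\]
On the two cubes of a message, the true density of the relay observations is at least $(\pi e^2)^{-2T}$. So the mean of $p(m,\mF)$ is at most $(\pi e^2)^{2T}$ times the true error probability of $m$ on $\mF$. Since $K\le8^Tq^{4T/3}$, some $\mF\in\mathcal F$ has average error probability at least
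\[
\frac{e^{-4T}(\pi e^2)^{-2T}}{q^2K}\ge2^{-18T}q^{-2-4T/3}\ge q^{-4T},
\]
where the last step uses $\log q\ge60T$.

\section{Proof of Theorem~\ref{thm:rand}}\label{app:rand}

Let $K=\lceil2^{RT}\rceil$, and draw $2K$ source codewords. At time $t$, relay $v$ sends a function $\varphi_{v,t}$ of its rounded past observations $[\vy_v[0]],\ldots,[\vy_v[t-1]]$. All entries of the codewords and of the values of these functions are drawn independently and uniformly from the unit disc.

\subsection{Discretization}
Put $\hat\mH=[\mH]$. It takes at most $q^{ck^2}$ values. Since $\|\mH-\hat\mH\|\le k$, we have
\[
\Id+\mH_\Omega\mH_\Omega^\dagger\preceq4k^2(\Id+\hat\mH_\Omega\hat\mH_\Omega^\dagger),
\]
and so $C(\hat\mH)\ge C(\mH)-k\log(4k^2)$.

Write $[\vy[t]]=[\hat\mH\vx[t]]+\vw[t]$. Then $\vw$ is an array of Gaussian integers with $|w_j[t]|\le|z_j[t]|+2k$, so $\|\vw\|\le3k\beta\sqrt{kT}$. By a volume comparison, there are at most $(ck\beta)^{2kT}$ such arrays. The matrix $\hat\mH$, the message and $\vw$ determine all inputs and all rounded observations recursively. We call the result a run.

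\subsection{Pairwise Collisions}
Fix $\hat\mH$, two distinct messages and two arrays $\vw,\vw'$. We bound the probability that the two runs give the destination the same rounded observations.

Let $\Omega_t$ consist of the source and of the relays whose rounded observations before time $t$ differ in the two runs. These sets increase with $t$, so $\Omega_{t+1}\ne\Omega_t$ for at most $k$ values of $t$. Condition on the past. At time $t$, the nodes outside $\Omega_t$ send the same symbols in both runs. The nodes in $\Omega_t$ send independent uniform symbols in the two runs.

Let $\boldsymbol\zeta$ be the difference of the inputs of $\Omega_t$. Suppose that $\Omega_{t+1}=\Omega_t$ and that the rounded observations of the destination agree at time $t$. Then
\[
\|\hat\mH_{\Omega_t}\boldsymbol\zeta\|\le r_t:=\|\vw[t]-\vw'[t]\|+2\sqrt k .
\]
So $\boldsymbol\zeta$ lies in the ellipsoid $\|\boldsymbol\zeta\|^2+\|\hat\mH_{\Omega_t}\boldsymbol\zeta\|^2\le r_t^2+4k$. Comparing the volume of this ellipsoid with that of the polydisc, the conditional probability is at most $(r_t^2+4k)^k\,2^{-C(\hat\mH)}$.

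By the AM--GM inequality, $\prod_t(r_t^2+4k)\le(ck^3\beta^2)^T$. Sum over the at most $2^T$ possible sets of times at which $\Omega_t$ does not change. The collision probability is at most
\[
2^T(ck^3\beta^2)^{kT}\,2^{-(T-k)C(\hat\mH)} .
\]

\subsection{Expurgation}
We have $2^{kC(\hat\mH)}\le q^{ck^2}$. Take the union over $\vw$, $\vw'$ and all $\hat\mH=[\mH]$ with $C(\mH)\ge R+G$. A given pair of messages collides with probability at most
\[
(k\beta)^{ckT}q^{ck^2}\,2^{-T(R+G)} .
\]
This is at most $1/(2K)$ when $G=c\,(k\log(k\beta)+k^2\log q/T)$ with $c$ large enough. Some realization of the code then has at most $K$ colliding pairs. Delete one message from each pair. At least $K$ messages remain, and the destination outputs the unique one that is consistent with $\hat\mH$ and its rounded observations.

\section{Proof of Theorem~\ref{thm:nvd}}\label{app:nvd}

Let $m=|\mathcal L|$. For a function $f$ analytic near the closed unit disc, let $\mathcal M(f)$ be the geometric mean of $|f|$ on the unit circle. We bound $\mathcal M(W)$ from both sides, where
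\[
W(D)=\det\big[(P_lu_l)(\gamma^jD)\big]_{l\in\mathcal L,\ 0\le j<m}.
\]

\subsection{Lower Bound}
By \eqref{eq:fe}, $W=V\prod_{l\in\mathcal L}P_l$, where $V$ is the polynomial
\[
V(D)=\det\Big[u_l(\gamma^jD)\prod_{s<j}(1-\rho_l\gamma^sD)\Big]_{l,j}.
\]
Each $P_l$ has no zero in the closed disc and equals $1$ at the origin, so $\mathcal M(P_l)=1$.

Let $e_l=\deg u_l$. The $(l,j)$ entry has degree $e_l+j$ and leading coefficient
\[
\lc(u_l)\,(-\rho_l\gamma^{e_l})^j\,\gamma^{j(j-1)/2}.
\]
The coefficient of $V$ in degree $\sum_le_l+m(m-1)/2$ is therefore a Vandermonde determinant. Its modulus is
\[
\prod_l|\lc(u_l)|\prod_{l<l'}|\rho_l\gamma^{e_l}-\rho_{l'}\gamma^{e_{l'}}|
\ \ge\ \prod_l|\lc(u_l)|\prod_{l<l'}(\rho_{l'}-\rho_l).
\]
This is nonzero, so it is the leading coefficient of $V$. The elements of $\mathcal L$ are distinct integers, and $j!/k^j\ge e^{-k}$. Hence
\[
\prod_{l<l'}(\rho_{l'}-\rho_l)\ge\prod_{j<m}\frac{j!}{(3k\Delta)^j}\ge(3\Delta)^{-k^2/2}e^{-k^2}.
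\]
Jensen's formula gives $\mathcal M(V)\ge|\lc(V)|$. Therefore
\begin{equation}\label{eq:Wlow}
\mathcal M(W)^2\ge(3e^2\Delta)^{-k^2}\prod_l|\lc(u_l)|^2 .
\end{equation}

\subsection{Upper Bound}
Since $W\ne0$, the rows of $\mS$ are linearly independent. Write $\mS=\mathbf A\mS_0$, where $\mS_0$ has orthonormal rows $\phi_l$ and $|\det\mathbf A|^2=\det(\mS\mS^\dagger)$. Then $W=\det\mathbf A\cdot\det[\phi_l(\gamma^jD)]$. By Hadamard's inequality,
\[
|W(D)|^2\le\det(\mS\mS^\dagger)\prod_l\sum_{j<m}|\phi_l(\gamma^jD)|^2 .
\]
By Parseval's identity, each inner sum has mean $m$ on the unit circle. Its geometric mean is thus at most $m$, and
\[
\mathcal M(W)^2\le m^m\det(\mS\mS^\dagger)\le e^{k^2}\det(\mS\mS^\dagger).
\]
Together with \eqref{eq:Wlow} and $3e^3<61$, this proves the theorem.

\section{Proof of Lemma~\ref{lem:prog}}\label{app:prog}

\subsection{Weak Links}
Every link from $\Ucal$ to its complement has gain less than $6\eta\Delta$. So any submatrix $\mH''$ made of such links satisfies
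\begin{equation}\label{eq:weak}
\det(\Id+\mH''\mH''^\dagger)\le(1+36k^2\eta^2\Delta^2)^k\le\nu^{2k}.
\end{equation}
If $\src\in\Ucal$, then $\Ucal$ is a cut and $C(\mH)\le k\log\nu^2<G_0$, contrary to the hypothesis. So $\src\notin\Ucal$.

Let $\Omega$ be the set of nodes with $\tau_v>0$. It contains $\src$ and is disjoint from $\Ucal$. The matrix of the cut $\Omega\cup\Ucal$ is $[\mH'\ \mH'']$, where the columns of $\mH'$ belong to $\Omega$ and those of $\mH''$ to $\Ucal$. For positive semidefinite $\mathbf A$ and $\mathbf B$ we have $\det(\Id+\mathbf A+\mathbf B)\le\det(\Id+\mathbf A)\det(\Id+\mathbf B)$. With \eqref{eq:weak}, this gives
\begin{equation}\label{eq:cut}
\det(\Id+\mH'^\dagger\mH')\ge\nu^{-2k}\,2^{C(\mH)} .
\end{equation}

\subsection{One Vector With All Last Coefficients Large}
Let $\mathcal L$ be the set of antennas in $\Omega$, and let $\mathcal E=\{\boldsymbol\delta:\Phi_0(\boldsymbol\delta)\le2kT\}$. For $l\in\mathcal L$, choose $\boldsymbol\delta^{(l)}\in\mathcal E$ that attains $A_l$. Note that $A_l>0$. Consider
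\[
\boldsymbol\delta=\frac1{|\mathcal L|}\sum_{l\in\mathcal L}\omega_l\,\boldsymbol\delta^{(l)}\in\mathcal E,
\]
with $\omega_l$ independent and uniform on the unit circle. Let $l$ be an antenna of node $v$. Jensen's formula in the variable $\omega_l$ shows that the mean of $\log|\delta_l[\tau_v-1]|$ is at least $\log(A_l/k)$. So we can fix $\boldsymbol\delta\in\mathcal E$ such that every polynomial $\delta_l(D)$ has degree exactly $\tau_v-1$ and
\[
\prod_{l\in\mathcal L}|\lc(\delta_l)|\ge k^{-k}\prod_{l\in\mathcal L}A_l .
\]

Let $\mX$ have the rows $DP_i\delta_i/(2Q_i)$, for the transmit antennas in $\Omega$. Let $\mY$ have the rows $P_j\delta_j$, for the receive antennas in $\Omega$. All rows are infinite sequences. Let $\mS$ be $\mX$ stacked on $\mY$. We have $\prod_i(2Q_i)^2\le(4k)^{2k}2^{R_0}$, so Theorem~\ref{thm:nvd} gives
\begin{equation}\label{eq:Slow}
\det(\mS\mS^\dagger)\ge(61\Delta)^{-k^2}(4k^2)^{-2k}\,2^{-R_0}\prod_{l\in\mathcal L}A_l^2 .
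\end{equation}

\subsection{The Channel Makes the Determinant Small}
Let $\mH_{\mathrm{in}}$ be the submatrix of links inside $\Omega$, and put
\[
\mE'=\mY-\mH_{\mathrm{in}}\mX,\qquad \mE''=-\mH'\mX .
\]
Let $\mE$ be $\mE'$ stacked on $\mE''$. Its columns with $t\le B+L$ are the linear part of the residuals \eqref{eq:res}, evaluated at $\boldsymbol\delta$. Since $\boldsymbol\delta\in\mathcal E$, they have total norm at most $\nu\sqrt{2kT}$. Also $\sum_l\|\delta_l\|^2/Q_l^2\le2kT$, so Lemma~\ref{lem:filter} gives $\|\mX\|^2\le2kT$.

The columns with $t>B+L$ involve only filter taps of index greater than $L$. These taps have $\ell^1$ norm at most $\Delta^{-L}\le1/(9kq)$. We have $Q_j=4kq$ for receive antennas and $\|\mH\|\le kq$. So these columns of $\mE$ have total norm at most $(\frac49+\frac1{18})\sqrt{2kT}$. As $\nu\ge32$, we obtain
\begin{equation}\label{eq:energy}
\|\mX\|^2+\|\mE\|^2\le2kT+2kT(\nu+\tfrac12)^2\le4kT\nu^2 .
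\end{equation}

Replacing $\mY$ by $\mE'$ is a row operation that preserves the Gram determinant. Fischer's inequality then gives
\[
\det(\mS\mS^\dagger)\le\det(\mX\mX^\dagger)\det(\mE'\mE'^\dagger),
\]
where the last factor is $1$ if $\Omega=\{\src\}$. Put $\mathbf N=(\Id+\mH'^\dagger\mH')^{1/2}$. The matrix $\mathbf N\mX\mX^\dagger\mathbf N$ has trace $\|\mX\|^2+\|\mE''\|^2$, and $\mE'\mE'^\dagger$ has trace $\|\mE'\|^2$. Both matrices are positive semidefinite, and their sizes add up to at most $k$. By \eqref{eq:energy} and \eqref{eq:cut},
\begin{equation}\label{eq:Sup}
\det(\mS\mS^\dagger)\le\frac{(4kT\nu^2)^k}{\det(\Id+\mH'^\dagger\mH')}\le(4kT\nu^4)^k\,2^{-C(\mH)} .
\end{equation}

\subsection{Conclusion}
Combining \eqref{eq:Slow} and \eqref{eq:Sup} with $C(\mH)\ge R_0+G_0$, we get
\[
\prod_{l\in\mathcal L}A_l^2\le(61\Delta)^{k^2}(64k^5T\nu^4)^k\,2^{R_0-C(\mH)}\le16^{-k^2}\le\prod_{v\in\Omega}16^{-n_v^2}.
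\]
Hence some node $v\in\Omega$ has $\prod_{l\in v}A_l\le4^{-n_v^2}$.

\end{document}
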